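\documentclass[12pt]{amsart}
\usepackage[a4paper, total={15cm, 21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fix}{\mathrm{Fix}}
\setlist[enumerate]{label=(\roman*), itemsep=3pt}

\title[Centralizers of iterates]{Centralizers of iterates of a rational map via L\"uroth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\calclayout

\begin{document}

\begin{abstract}
A. Beaumont has shown that the rational maps commuting with some iterate of a non-exceptional map $f$ form a virtually cyclic semigroup, as F. Pakovich had conjectured. We deduce this theorem from the classical theorems of Ritt and L\"uroth by a short counting argument. The argument also shows that all these maps commute with a single iterate $f^{N}$, where $N$ depends only on the degree of $f$.
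\end{abstract}

\maketitle

\section{Introduction}

By a \textit{map} we mean a non-constant endomorphism of the complex projective line $\Ps^{1}$, that is, an element of $\C(z)\setminus\C$. Products and powers of maps always stand for compositions, and $f^{0}=\mathrm{id}$. Maps of degree $1$ are called \textit{linear}. The \textit{exceptional} maps are the Latt\`es maps, together with the conjugates of the power maps $z\mapsto z^{\pm d}$ and of the Chebyshev polynomials $\pm T_{d}$ (see \cite{Mil06}). To a map $f$ we attach the semigroups
\[\langle f\rangle=\{f^{j};\;j\geq0\},\qquad C(f)=\{g\;|\;gf=fg\},\qquad C(f^{\infty})=\bigcup_{n\geq1}C(f^{n}).\]
A semigroup containing $f$ is said to be \textit{virtually cyclic} when it has the form $\{h_{1},\dots,h_{r}\}\langle f\rangle$ for finitely many maps $h_{i}$.

Suppose that $f$ is neither linear nor exceptional. J. F. Ritt \cite{Rit23} proved in 1923 that each non-linear element of $C(f)$ shares an iterate with $f$. F. Pakovich \cite[Theorem 1.2]{Pak20} went further and showed that $C(f)$ is virtually cyclic. He conjectured the same for $C(f^{\infty})$ in \cite[Conjecture 3.1]{Pak24}, and A. Beaumont settled the conjecture in \cite[Theorem 1.3]{Bea25}. This note gives a short proof of Beaumont's theorem, which comes with an explicit bound:

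\begin{theorem}
\label{main}
Let $f$ be a non-exceptional map of degree $d\geq2$. Then $C(f^{\infty})$ is virtually cyclic. More precisely, each subsemigroup of $C(f^{\infty})$ that contains $f$ can be written $\{h_{1},\dots,h_{r}\}\langle f\rangle$ with $r\leq8d^{6}\log_{2}d$.
\end{theorem}

We also recover \cite[Corollary 1.4]{Bea25}, which Pakovich \cite{Pak26} has recently applied to periodic curves in $\Ps^{1}\times\Ps^{1}$. The proof in \cite{Bea25} gives no value for $N$ in the non-exceptional case.

\begin{corollary}
\label{stationary}
Unless the map $f$ is conjugate to a power map, $C(f^{\infty})=C(f^{N})$ for some $N\geq1$. When $f$ is non-exceptional of degree $d\geq2$, one may take $N=(8d^{6})!$.
\end{corollary}

Most of the work in \cite{Bea25} goes into finding a finite orbit of $C(f^{\infty})$, by means of arithmetic equidistribution, a theorem of Zdunik on characteristic exponents, and a specialization from $\C$ to number fields. Rigidity theorems of Levin and of Yuan and Zhang are also invoked. None of this is needed below, and neither is Pakovich's theorem on $C(f)$. Like Beaumont, we do rely on Ritt's theorem; our other ingredients are textbook facts. The idea can be seen on an example due to Ritt (see \cite{Rit23}, \cite[Example 1.2]{Bea25}).

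\begin{example}
\label{example}
Let $u(z)=(z^{2}-4)/(z-1)$, $v(z)=(z^{2}+2)/(z+1)$ and $\sigma(z)=e^{2\pi i/3}z$. The map $uv:z\mapsto z(z^{3}-8)/(z^{3}+1)$ commutes with $\sigma$, so $g=v\sigma u$ and $h=vu$ are commuting maps of degree $4$. No linear $\tau$ satisfies $g=\tau h$, because $\sigma$ does not preserve the critical set of $v$. But a semiconjugacy produces such a relation:
\[ug=\tilde{g}u,\quad uh=\tilde{h}u,\qquad\text{where}\quad\tilde{h}=uv\quad\text{and}\quad\tilde{g}=\sigma\tilde{h}.\]
\end{example}

Define the \textit{width} of a semigroup of maps as the supremum, over all $D\geq1$, of the number of its elements of degree $D$. Theorem \ref{main} comes down to bounding the width of $C(f^{\infty})$. In Section \ref{s3} we show that any cancellative semigroup of finite width behaves as in Example \ref{example}: after one simultaneous semiconjugacy, elements of equal degree differ by a linear map. In Section \ref{s4} we use this fact twice. Applied to a semigroup with two commuting generators, it shows that each $C(f^{n})$ has finite width. It can then be applied to $C(f^{n})$ itself. As this semigroup contains $f$, the resulting linear maps have to permute the critical points of a map of degree $d^{2}$, and this bounds the width independently of $n$.

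Several steps have precedents. The simplification of a commuting pair by extracting a common right factor goes back to Ritt, and is carried out iteratively in \cite[\S2]{Pak21} and \cite[\S4]{Bea25}. Lemma \ref{three} is a variant of Beaumont's criterion for equality \cite[\S4]{Bea25}, with a different proof. Pakovich \cite[\S\S2, 4]{Pak20b} bounds groups of linear symmetries through the ramification of a second iterate. The bookkeeping in Subsection \ref{ss51} is close to that of \cite[\S3]{Pak21} and \cite[\S5]{Bea25}. What we add is the construction of Section \ref{s3}, which treats a whole non-commutative semigroup in one step, and so removes the need for a finite orbit of $C(f^{\infty})$.

\section{Preliminaries}

\subsection{L\"uroth's theorem} Since maps are surjective, they can always be cancelled on the right: $gu=hu$ implies $g=h$. We call a semigroup of maps \textit{cancellative} if cancellation on the left is also valid within it.

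For a non-empty set $A$ of maps, let $\C(A)$ be the subfield of $\C(z)$ that it generates over $\C$. L\"uroth's theorem states that $\C(A)=\C(u)$ for some map $u$. A map lies in $\C(u)$ exactly when it has the form $vu$. Consequently, $\C(u')=\C(u)$ if and only if $u'=\sigma u$ with $\sigma$ linear.

\subsection{Critical and periodic points}\label{ss22} A map $f$ of degree $d\geq2$ has infinitely many periodic points (see \cite{Mil06b}), while its set $\Fix(f)$ of fixed points is finite. It has $2d-2$ critical points counted with multiplicity, each of multiplicity at most $d-1$, so at least two of them are distinct.

We recall that \textit{if $f^{-1}(E)\subset E$ for a finite set $E$ with $\#E\geq2$, then $f$ is conjugate to a power map}. Indeed, $f$ must then permute $E$, and each point of $E$ is critical of multiplicity $d-1$. Hence $\#E=2$, and in a coordinate where $E=\{0,\infty\}$ we have $f(z)=cz^{\pm d}$, which is conjugate to $z^{\pm d}$.

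\subsection{Ritt's theorem} We use it in the following form.

\begin{theorem}[\cite{Rit23}; see also \cite{Ere90}]
\label{ritt}
Let $F,G$ be commuting non-linear maps, with $F$ non-exceptional. Then $G^{m}=F^{j}$ for some $m,j\geq1$.
\end{theorem}

The iterates of a non-linear, non-exceptional map are non-exceptional (see for instance \cite[Lemma 2.12]{Pak20}), so the next lemma applies to each of them.

\begin{lemma}
\label{cancel}
Let $F$ be a non-linear, non-exceptional map.
\begin{enumerate}
\item Each $g\in C(F)$ satisfies $g^{m}=F^{k}$ for some $m\geq1$ and $k\geq0$.
\item The semigroup $C(F)$ is cancellative.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem \ref{ritt} with $G=gF$ gives $g^{m}F^{m}=F^{j}$. Comparing degrees we get $j\geq m$, and (i) holds with $k=j-m$. If now $gh=gh'$ with $h,h'\in C(F)$, then $hF^{k}=g^{m}h=g^{m}h'=h'F^{k}$, whence $h=h'$.
\end{proof}

\section{Semigroups of finite width}\label{s3}

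Here is the construction on which the whole proof rests.

\begin{proposition}
\label{lift}
Let $S$ be a cancellative semigroup of maps, of finite width. There exist a map $u$ and an injective, degree-preserving homomorphism $g\mapsto\tilde{g}$ from $S$ to the semigroup of all maps, such that:
\begin{enumerate}
\item $ug=\tilde{g}u$ for all $g\in S$;
\item if $g,h\in S$ have equal degree, then $\tilde{g}=\sigma\tilde{h}$ for some linear $\sigma$;
\item $vu\in S$ for some map $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S_{D}$ for the set of elements of degree $D$ in $S$, and say that $S_{D}$ is \textit{full} if its cardinality is the width of $S$. Let $A=S_{D}$ be full. For $g\in S$, the sets $gA$ and $Ag$ lie in $S_{D\deg(g)}$, and by cancellativity each of them has $\#A$ elements. As $\#A$ is maximal,
\begin{equation}
\label{normal}
gA=S_{D\deg(g)}=Ag,\quad\text{and this set is again full.}
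\end{equation}
By L\"uroth's theorem, $\C(A)=\C(u)$ for some map $u$. Any $a\in A$ has the form $vu$, which gives (iii). Composition with $g$ on the right is an endomorphism of the field $\C(z)$, and $ga$ is a rational function of $a$. Therefore
\[\C(ug)=\C(Ag)=\C(gA)\subset\C(A)=\C(u),\]
so $ug=\tilde{g}u$ for a unique map $\tilde{g}$. This map has the same degree as $g$, and the equality $ugh=\tilde{g}\tilde{h}u$ shows that $g\mapsto\tilde{g}$ is a homomorphism. If $\tilde{g}=\tilde{h}$, then $(vu)g=(vu)h$, and $g=h$ by cancellation in $S$.

Finally, if $g$ and $h$ have equal degree, then $Ag=Ah$ by \eqref{normal}, so that $\C(ug)=\C(uh)$. Thus $ug=\sigma uh$ with $\sigma$ linear, that is, $\tilde{g}=\sigma\tilde{h}$.
\end{proof}

\section{The width of \texorpdfstring{$C(f^{\infty})$}{the iterated centralizer}}\label{s4}

In this section we obtain a bound that depends on the degree alone:

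\begin{proposition}
\label{width}
If $f$ is a non-exceptional map of degree $d\geq2$, then $C(f^{\infty})$ has width at most $8d^{6}$.
\end{proposition}

We first check that Proposition \ref{lift} applies to a single centralizer.

\begin{lemma}
\label{three}
Let $F$ be a non-linear, non-exceptional map, and let $z_{1},z_{2},z_{3}$ be three distinct fixed points of $F$. An element of $C(F)$ is determined by its degree and its values at $z_{1},z_{2},z_{3}$. In particular, $C(F)$ has finite width.
\end{lemma}

\begin{proof}
Suppose that $g,h\in C(F)$ have equal degree and agree at each $z_{i}$. By Lemma \ref{cancel} we can write $h^{m}=F^{k}$. The map $e=h^{m-1}g$ commutes with $F$, has the same degree as $F^{k}$, and fixes each $z_{i}$. Consider the cancellative semigroup
\[S=\{e^{s}F^{t};\;s,t\geq0\}\subset C(F).\]
By Lemma \ref{cancel} again, $e^{p}\in\langle F\rangle$ for some $p\geq1$, so each element of $S$ can be written with $s<p$. For a given $s$ the degree determines $t$, so $S$ has width at most $p$.

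Apply Proposition \ref{lift} to $S$. We obtain $\tilde{e}=\sigma\widetilde{F^{k}}$ with $\sigma$ linear, or equivalently $ue=\sigma uF^{k}$. Evaluating at $z_{i}$, we find that $\sigma$ fixes $u(z_{i})$. The three points $u(z_{i})$ are distinct, because $vu$ belongs to $S$ and hence fixes each $z_{i}$. So $\sigma=\mathrm{id}$, and $e=F^{k}$ by injectivity. This reads $h^{m-1}g=h^{m}$, and cancellation gives $g=h$.

The last assertion follows, since each element of $C(F)$ sends the $z_{i}$ into the finite set $\Fix(F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{width}]
Any finite subset of $C(f^{\infty})$ lies in $C(F)$ for some iterate $F$ of $f$ with at least three fixed points. It is therefore enough to bound the width of such a $C(F)$. By Lemmas \ref{cancel} and \ref{three}, we may apply Proposition \ref{lift} to $S=C(F)$. Since $f\in S$, we obtain in particular a map $\tilde{f}$ of degree $d$ with $uf=\tilde{f}u$.

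\underline{Step 1}. Let $Y$ be the critical set of $\tilde{f}$, and let $Z=Y\cup\tilde{f}^{-1}(Y)$ be that of $\tilde{f}^{2}$. We claim that
\[3\leq\#Z\leq2d^{2}-2.\]
Only the first inequality needs proof. If it failed, then $Z=Y$ because $\#Y\geq2$. The finite set $E=u^{-1}(Y)$, which has at least two points, would then satisfy
\[f^{-1}(E)=u^{-1}(\tilde{f}^{-1}(Y))\subset E.\]
By Subsection \ref{ss22}, $f$ would be conjugate to a power map, which it is not.

\underline{Step 2}. Fix $h\in S$. For each $g\in S$ of the same degree as $h$, write $\tilde{g}=\sigma_{g}\tilde{h}$ with $\sigma_{g}$ linear. By injectivity, $\sigma_{g}$ determines $g$. The elements $f^{2}g$ and $f^{2}h$ of $S$ also have equal degree, so $\tilde{f}^{2}\sigma_{g}\tilde{h}=\tau\tilde{f}^{2}\tilde{h}$ for some linear $\tau$, and hence
\[\tilde{f}^{2}\sigma_{g}=\tau\tilde{f}^{2}.\]
The two sides have critical sets $\sigma_{g}^{-1}(Z)$ and $Z$, so $\sigma_{g}$ permutes $Z$. A linear map is determined by its values at three points. By Step 1, this leaves at most $(\#Z)^{3}\leq8d^{6}$ possibilities for $\sigma_{g}$, and thus for $g$.
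\end{proof}

\section{Proofs of the main results}

\subsection{Virtual cyclicity}\label{ss51} It remains to count the degrees that can occur.

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a subsemigroup of $C(f^{\infty})$ containing $f$. Write $d=d_{0}^{\ell}$, where the integer $d_{0}\geq2$ is not a perfect power; note that $\ell\leq\log_{2}d$. For $g\in S$, Lemma \ref{cancel} shows that some positive power of $\deg(g)$ is a power of $d_{0}$. By unique factorization, $\deg(g)$ is itself a power of $d_{0}$.

Put $H=S\setminus Sf$. Induction on the degree gives $S=H\langle f\rangle$. The sets $h\langle f\rangle$, $h\in H$, are pairwise disjoint: if $hf^{i}=h'f^{j}$ with $i\geq j$, then $h'=hf^{i-j}$, and $h'\notin Sf$ forces $i=j$ and $h'=h$.

Let $h_{1},\dots,h_{r}$ be distinct elements of $H$, and choose $k$ so that $d^{k}$ exceeds all their degrees. Each set $h_{i}\langle f\rangle$ contains an element whose degree lies in $[d^{k},d^{k+1})$. This interval contains exactly $\ell$ powers of $d_{0}$, so Proposition \ref{width} gives $r\leq8d^{6}\ell$. Hence $H$ is finite, of cardinality at most $8d^{6}\log_{2}d$.
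\end{proof}

\subsection{Stabilization of centralizers} For non-exceptional maps, Corollary \ref{stationary} comes from \eqref{normal}. The remaining maps are handled directly.

\begin{proof}[Proof of Corollary \ref{stationary}]
There are three cases.

\underline{Non-exceptional maps of degree $d\geq2$}. Let $N=(8d^{6})!$. By Lemma \ref{cancel} and Proposition \ref{width}, $S=C(f^{\infty})$ is cancellative and has width at most $8d^{6}$. Let $A=S_{D}$ be full. By \eqref{normal}, there is a permutation $\theta$ of $A$ such that $fa=\theta(a)f$ for all $a\in A$. Thus $f^{N}a=\theta^{N}(a)f^{N}=af^{N}$. For any $g\in S$ the set $gA$ is also full, so $f^{N}$ commutes with $ga$ as well. Hence $f^{N}ga=gaf^{N}=gf^{N}a$, and $g\in C(f^{N})$.

\underline{Linear maps}. If $f$ has finite order, let $N$ be that order. Otherwise we may assume that $f(z)=z+1$, or that $f(z)=\alpha z$ where $\alpha$ is not a root of unity. If $g$ commutes with $f^{n}$, then the rational function $g(z)-z$, respectively $g(z)/z$, is invariant under $f^{n}$. It is therefore constant, and $g$ commutes with $f$.

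\underline{Chebyshev and Latt\`es maps}. For these maps, the set $P$ of critical values of all the iterates of $f$ is finite and contains a repelling periodic point $x$ (see \cite{Mil06}). Indeed, $P$ is forward invariant; for $\pm T_{d}$ it meets the invariant set $\{-2,2\}$, on which $|T_{d}'|=d^{2}$, and all cycles of a Latt\`es map are repelling. Let $F$ be an iterate of $f$ that fixes every periodic point $y\in P$, and denote by $\lambda_{y}$ the multiplier of $F$ at $y$. The $\lambda_{y}$ generate a finitely generated extension $K$ of $\Q$, so the roots of unity in $K$ form a finite group, of order $q$ say. We show that each $g\in C(f^{\infty})$ commutes with $F^{q}$.

Choose $G=F^{n}$ commuting with $g$, so that $y=g(x)$ is fixed by $G$. Let us check that $y\in P$. For some $i\geq1$ we have $x=G^{i}(c)$, where $c$ is a critical point of $G^{i}$. Being in the Julia set, $c$ has infinitely many iterated preimages under $G$; let $w$ be one that is not critical for $g$. For some $j\geq i$, the point $w$ is critical for $G^{j}$ and $G^{j}(w)=x$. Since $G^{j}g=gG^{j}$, the point $g(w)$ is critical for $G^{j}$, and so $y=G^{j}(g(w))\in P$. In particular, $F$ fixes $y$.

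Let $s$ be the local degree of $g$ at $x$. Comparing leading terms in $Gg=gG$ gives $\lambda_{y}^{n}=\lambda_{x}^{sn}$. Hence $y$ is repelling and $\lambda_{y}/\lambda_{x}^{s}$ is a root of unity in $K$, so that $\lambda_{y}^{q}=\lambda_{x}^{sq}$. In local coordinates linearizing $F$ at $x$ and at $y$, we have $g(\lambda_{x}^{n}t)=\lambda_{x}^{sn}g(t)$. As $|\lambda_{x}|>1$, the power series $g(t)$ is a constant multiple of $t^{s}$. It follows that $F^{q}g=gF^{q}$ near $x$, and therefore on all of $\Ps^{1}$.
\end{proof}

\end{document}
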